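\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\begin{document}

\title{A Short Solution of the Embedded Plateau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coskunuzer: if a simple closed curve $\Gamma$ spans an embedded disk in a closed Riemannian $3$-manifold, then the infimum of the areas of such disks is attained by a disk that is smooth, minimal and embedded away from $\Gamma$. The minimizer is a uniform limit of conformally parametrized least area disks. An isoperimetric inequality gives the convergence, and an innermost circle argument shows that the limit is injective off $\Gamma$.
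\end{abstract}

\maketitle

\section{Introduction}

A rectifiable Jordan curve in $\BR^3$ spans a disk of least area, by the work of Douglas \cite{Do} and Rad\'o \cite{Ra}. Morrey \cite{Mo} carried this over to Riemannian manifolds. In dimension three the disk is immersed in its interior \cite{Os}, \cite{Gu}, \cite{Al}, but it can cross itself even when the curve is unknotted.

Embeddedness is known under conditions on the curve. Almgren and Simon \cite{AS} and Tomi and Tromba \cite{TT} found embedded minimal disks for curves on the boundary of a convex body. Meeks and Yau \cite{MY1}, \cite{MY2} proved that least area disks in a mean convex manifold are embedded when the curve lies on its boundary. Ekholm, White and Wienholtz \cite{EWW} treated curves of total curvature below $4\pi$. In general, embedded disks can be far larger than singular ones: Hass, Lagarias and Thurston \cite{HLT} found unknots of length one whose embedded spanning disks need arbitrarily large area. Coskunuzer \cite{Co} studied what happens if only embedded disks are allowed to compete.

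\medskip
\noindent{\bf Embedded Plateau Problem:} Suppose that $\Gamma$ spans an embedded disk. Is the infimum of the areas of such disks attained, and by what kind of surface?
\medskip

The curve is now an obstacle for the interior of the disk, so a minimizer must be allowed to touch it. By \cite[Theorem 3.1]{Co}, nothing worse happens. We reprove that result in the following form, where $D$ is the closed unit disk.

\medskip
\noindent{\bf Theorem \ref{main}:} {\em Suppose that the simple closed curve $\Gamma$ spans an embedded disk in a closed Riemannian $3$-manifold $M$, and let $A$ be the infimum of the areas of such disks. There is a H\"older continuous map $\varphi:D\to M$, taking $\partial D$ weakly monotonically onto $\Gamma$, with these properties.
\begin{enumerate}
\item[(i)] The disk $\Sigma=\varphi(D)$ has area $A$, and $\varphi$ is a uniform limit of embedded disks spanning $\Gamma$ whose areas tend to $A$.
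\item[(ii)] On $D-\varphi^{-1}(\Gamma)$ the map $\varphi$ is a smooth conformal embedding, and $\Sigma-\Gamma$ is a connected minimal surface.
\end{enumerate}}
\medskip

As in \cite{Co}, whose construction starts from tubular neighborhoods of $\Gamma$, the curve is understood to be regular. It may be smooth, or just piecewise $C^1$ without cusps (see Definition \ref{tube}). For smooth $\Gamma$, Proposition \ref{bdry} adds that $\Sigma$ is smooth up to the boundary away from the set where $\Gamma$ meets its interior.

We keep the starting point of \cite{Co}, which comes from the shrinkwrapping of Calegari and Gabai \cite{CG}: change the metric near $\Gamma$ to make a barrier, and apply the theorem of Meeks and Yau. In \cite{Co} the resulting disks lie in different manifolds and are corrected by surgery along tori. Their limit is taken as a set, by the methods of \cite{Ga} and \cite{HS}. The topology of that set is then recovered from an exhaustion by subdisks, and a parametrization is assembled by cutting and regluing along arcs.

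Our argument needs none of these steps. We blow $\Gamma$ up to a torus, so that the manifold and the boundary curve stay fixed and only the metric varies. The least area disks obey a uniform isoperimetric inequality, so their conformal parametrizations are equicontinuous, and $\varphi$ comes from the Arzel\`a--Ascoli theorem. Because $\Gamma$ is one-dimensional, anything attached inside the torus costs no area. This observation and one innermost circle give both the value of the area and the injectivity of $\varphi$ off $\Gamma$.

The passage from an isoperimetric inequality to a H\"older estimate is Morrey's \cite{Mo}; see Lytchak and Wenger \cite[Theorem 1.4]{LW} for a general version. Limits of conformal parametrizations also appear in \cite{CG} and in \cite[Remark 3.2]{Co}, where they serve to study the Sobolev regularity of a surface already constructed.

Section 2 fixes conventions and lists the classical results we use. Section 3 contains the proof, and Section 4 discusses boundary points and the scope of the method.

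\section{Preliminaries}

Throughout, $(M,g)$ is a closed smooth Riemannian $3$-manifold, not necessarily orientable. The area of a map is counted with multiplicity.

\begin{defn}
An {\em embedded disk spanning} $\Gamma$ is a continuous injection $f:D\to M$ with $f(\partial D)=\Gamma$ that is locally Lipschitz on $\inte D$.
\end{defn}

For smooth $\Gamma$, admitting only smooth embeddings gives the same infimum $A$, by Corollary \ref{smooth}.

\begin{defn}\label{tube}
A {\em tube} about $\Gamma$ is a bi-Lipschitz embedding $\Psi:S^1\times D\to M$ that takes $S^1\times\{0\}$ onto $\Gamma$ and is smooth off this circle. We always assume that $\Gamma$ has a tube.
\end{defn}

A smooth curve spanning a disk has trivial normal bundle, so the exponential map gives it a smooth tube. More generally, suppose that $\Gamma$ is the graph of a Lipschitz function $F:S^1\to\BC$ in a smooth solid torus, as it is when it is piecewise $C^1$ without cusps. If $F_t$ denotes the mollification of $F$ at scale $t$, then $(s,y)\mapsto(s,\eta y+F_{\eta^2|y|}(s))$ is a tube for small $\eta>0$.

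We quote four classical results. The first will be needed only for a totally geodesic boundary.

\begin{lem}[\cite{MY1}, \cite{MY2}]\label{MY}
Let $X$ be a compact Riemannian $3$-manifold with smooth mean convex boundary. Let $\gamma\subset\partial X$ be a smooth simple closed curve that is null-homotopic in $X$ but not in $\partial X$. Then there is a smooth conformal embedding $u:D\to X$, transverse to $\partial X$, with $u^{-1}(\partial X)=\partial D$ and $u(\partial D)=\gamma$, that has least area among all Lipschitz maps $D\to X$ whose boundary values parametrize $\gamma$.
\end{lem}

\begin{lem}[Morrey; see {\cite[\S7.9]{GT}}]\label{growth}
Let $0<\alpha<1$, and let $f:D\to M$ be a Lipschitz map with $\int_{D\cap B_\rho(z)}|df|^2\le K\rho^\alpha$ for all $z\in D$ and $\rho<1/2$. Then the $C^{\alpha/2}$ norm of $f$ on $D$ is bounded in terms of $K$, $\alpha$ and $M$.
\end{lem}

\begin{lem}[\cite{SU}, \cite{GOR}]\label{harm}
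There is $\eta>0$ such that harmonic maps from a disk to $M$ with energy below $\eta$ satisfy uniform interior bounds on all derivatives. A nonconstant weakly conformal harmonic map from a connected open subset of $\BC$ to $M$ is a minimal immersion off a discrete set.
\end{lem}

\begin{lem}[\cite{Sc}, \cite{SS}]\label{stable}
Let open sets $W_1\subset W_2\subset\cdots$ exhaust a Riemannian $3$-manifold $W$. Let $S_k\subset W_k$ be properly embedded, two-sided, stable minimal surfaces with uniformly bounded area. Then a subsequence converges, locally smoothly and with finite multiplicity, to a properly embedded minimal surface in $W$, possibly empty or disconnected.
\end{lem}

\section{Main Result}

Let $\Gamma$ and $A$ be as in the introduction. The letter $C$ denotes constants that depend only on $M$ and the tube.

\subsection{The Sequence}

Write the points of the tube as $\Psi(s,re^{i\theta})$, set $r=1$ outside the tube, and let $N=\{r<1\}$. The {\em degree} of a loop in $N$ is the degree of its $s$-coordinate.

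Let $X$ be obtained from $M-\Gamma$ by adding the torus $T=\{r=0\}$ with coordinates $(s,\theta)$. This is a compact smooth manifold with boundary $T$. We call the region $\{r<1\}$ of $X$ the {\em collar}, and we write $\pi:X\to M$ for the map that collapses $T$ to $\Gamma$.

In an embedded disk spanning $\Gamma$, a circle close to the boundary is a loop in the collar that has degree $\pm1$ and is null-homotopic in $X$. After replacing $\theta$ by $\theta-ns$ for a suitable integer $n$, we may therefore assume that the curve $\gamma=\{r=0,\ \theta=0\}$ is null-homotopic in $X$.

On the collar put
\[
h_\e=ds^2+dr^2+\max(r,\e)^2\,d\theta^2 .
\]
Since $\Psi$ is bi-Lipschitz, $\Lambda^{-1}h_0\le g\le\Lambda h_0$ on $N-\Gamma$ for some $\Lambda\ge1$. For $0<\e<1/4$, choose a smooth cutoff $\chi:X\to[0,1]$ that equals $1$ where $r\le\e/2$ and $0$ where $r\ge\e$. Define
\[
g_\e=(1-\chi)\,g+\chi\,\Lambda h_\e .
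\]
This is a smooth metric on $X$. It is a product near $T$, so $T$ is totally geodesic. Moreover,
\begin{equation}\label{metric}
g_\e\ge g,\qquad g_\e=g\ \text{ where } r\ge\e,\qquad \tfrac1{4\Lambda}h_\e\le g_\e\le\Lambda h_\e\ \text{ on the collar}.
\end{equation}

For a Lipschitz map $w$ from a compact surface to $X$, let $\Area_\e(w)$ be its $g_\e$-area and let $\Area(w)$ be the area of $\pi\circ w$. The part of $w$ lying in $T$ contributes nothing to $\Area(w)$, and it contributes $O(\e)$ to $\Area_\e(w)$. So by \eqref{metric} and dominated convergence,
\begin{equation}\label{conv}
\Area(w)\le\Area_\e(w),\qquad \lim_{\e\to0}\Area_\e(w)=\Area(w).
\end{equation}

Let $u_\e:D\to(X,g_\e)$ be the least area disk with boundary $\gamma$ given by Lemma \ref{MY}. Using a conformal automorphism of $D$, we arrange that it sends the cube roots of unity to three fixed, equally spaced points of $\gamma$. Comparison with a fixed disk bounds $\Area_\e(u_\e)$ independently of $\e$. Since $\pi$ is injective on $(X-T)\cup\gamma$, the map $\varphi_\e=\pi\circ u_\e$ is an embedded disk spanning $\Gamma$. Thus
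\begin{equation}\label{lower}
A\le\Area(\varphi_\e)\le\Area_\e(u_\e)\le C .
\end{equation}

The disk $u_\e(D)$ is two-sided and crosses a $\theta$-circle of $T$ exactly once, so that circle has infinite order in $H_1(X)$. Together with $\gamma$ it generates the fundamental group of the collar. We conclude:

\medskip
\noindent$(*)$ {\em A loop of degree $n$ in the collar that is null-homotopic in $X$ is homotopic in the collar to $\gamma^n$.}
\medskip

We need two properties of the disks $\varphi_\e$. In the first, $\Area(f;\,r<2\delta)$ is the area of the part of $f$ on which $r\circ f<2\delta$.

\begin{lem}\label{cap}
We have $\Area(\varphi_\e)\to A$ as $\e\to0$. Moreover, let $P\subset\BC$ be a compact connected domain with smooth boundary, and let $f:P\to M-\Gamma$ be Lipschitz with $r\circ f\le\delta<1/2$ on $\partial P$. Suppose that all boundary loops of $f$ are null-homotopic in $X$, that one has degree $\pm1$, and that the others have degree $0$. Then
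\begin{equation}\label{capeq}
A\le\Area(f)+C\Area(f;\,r<2\delta).
\end{equation}
\end{lem}

\begin{proof}
Let $a=\limsup_{\e\to0}\Area_\e(u_\e)$. We first prove \eqref{capeq} with $a$ in place of $A$.

Let $S:X\to X$ replace $r$ by $\max(0,2r-2\delta)$ where $r<2\delta$, and fix all other points. It is $2$-Lipschitz for $h_0$, so it multiplies $\Area$ on $\{r<2\delta\}$ by at most $4\Lambda^2$. The map $S\circ f$ sends $\partial P$ into $T$. By $(*)$, we can cap off its boundary loops of degree $0$ with disks in $T$, and join the remaining loop to $\gamma$ by an annulus in $T$. This gives a Lipschitz disk $w$ with boundary $\gamma$ and $\Area(w)=\Area(S\circ f)$. Since $\Area_\e(u_\e)\le\Area_\e(w)$, \eqref{conv} gives
\[
a\le\Area(w)\le\Area(f)+4\Lambda^2\Area(f;\,r<2\delta).
\]

Now let $f$ be an embedded disk of finite area spanning $\Gamma$. For each $\delta$, the last inequality applies to the restriction of $f$ to a large enough concentric subdisk. Letting $\delta\to0$ gives $a\le\Area(f)$. Hence $a\le A$, and \eqref{lower} shows that $a=A=\lim\Area(\varphi_\e)$.
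\end{proof}

\begin{lem}\label{holder}
There is $\alpha\in(0,1)$, independent of $\e$, such that
\[
\int_{D\cap B_\rho(z)}|d\varphi_\e|^2\le C\rho^\alpha\qquad\text{for all } z\in D \text{ and } \rho<1/2 .
\]
\end{lem}

\begin{proof}
Let $\Omega=D\cap B_\rho(z)$ and $e(\rho)=\Area_\e(u_\e|_\Omega)$. Let $l$ be the $g_\e$-length of the loop $\sigma=u_\e|_{\partial\Omega}$. We claim that
\begin{equation}\label{iso}
e(\rho)\le Cl^2 .
\end{equation}
By \eqref{lower} we may assume that $l$ is smaller than a fixed constant. Since $u_\e$ has least area, it suffices to fill $\sigma$ in $X$ by a disk of $g_\e$-area at most $Cl^2$.

If $\sigma$ meets $\{r\ge1/2\}$, it lies in a small geodesic ball on which $g_\e=g$, and we cone it off there. Otherwise $\sigma$ lies in the collar, where by \eqref{metric} we may measure with $h_\e$. Being short, $\sigma$ has degree $0$, so by $(*)$ it is null-homotopic in the collar. Let $r_0$ be the minimum of $r$ on $\sigma$. Slide $\sigma$ to the torus $\{r=r_0\}$ by decreasing $r$ linearly. No point moves farther than $Cl$, and the loop never gets longer, so the area swept out is at most $Cl^2$. The new loop is null-homotopic in this flat torus. It lifts to a closed curve in the Euclidean plane, and the cone over the lift has area at most $Cl^2$. This proves \eqref{iso}.

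Let $m(\rho)$ be the $g_\e$-length of the image of $D\cap\partial B_\rho(z)$. Conformality and the Cauchy--Schwarz inequality give $m(\rho)^2\le2\pi\rho\,e'(\rho)$ for almost every $\rho$. The rest of $\partial\Omega$, if there is any, is an arc of $\partial D$ containing at most one cube root of unity. Its image therefore covers at most two thirds of $\gamma$. As $\Psi$ is bi-Lipschitz, the length of this image is at most $C$ times the distance in $M$ between its ends, and that distance is at most $m(\rho)$.

Hence $l\le Cm(\rho)$, and \eqref{iso} becomes $e\le C\rho\,e'$. So $\rho^{-\alpha}e(\rho)$ is nondecreasing for some $\alpha\in(0,1)$ independent of $\e$, and \eqref{lower} gives $e(\rho)\le C\rho^\alpha$. Finally, $u_\e$ is conformal and $g\le g_\e$, so $\int_\Omega|d\varphi_\e|^2\le2e(\rho)$.
\end{proof}

\subsection{The Limit}

\begin{thm}\label{main}
Suppose that the simple closed curve $\Gamma$ spans an embedded disk in a closed Riemannian $3$-manifold $M$, and let $A$ be the infimum of the areas of such disks. There is a H\"older continuous map $\varphi:D\to M$, taking $\partial D$ weakly monotonically onto $\Gamma$, with these properties.
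\begin{enumerate}
\item[(i)] The disk $\Sigma=\varphi(D)$ has area $A$, and $\varphi$ is a uniform limit of embedded disks spanning $\Gamma$ whose areas tend to $A$.
\item[(ii)] On $D-\varphi^{-1}(\Gamma)$ the map $\varphi$ is a smooth conformal embedding, and $\Sigma-\Gamma$ is a connected minimal surface.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{growth} and \ref{holder}, there is a sequence $\e_k\searrow0$ such that the maps $\varphi_k=\varphi_{\e_k}$ converge uniformly to a H\"older continuous map $\varphi$. On $\partial D$ it is a uniform limit of homeomorphisms onto $\Gamma$, hence weakly monotone. By Lemma \ref{cap}, $\Area(\varphi_k)\to A$. Put
\[
U=D-\varphi^{-1}(\Gamma),\qquad L=\varphi(U)=\Sigma-\Gamma .
\]
Then $U$ is an open subset of $\inte D$, and $\varphi:U\to M-\Gamma$ is proper.

\step{1}{$L$ is an embedded minimal surface, $\varphi:U\to L$ is a conformal branched covering, and $\Area(\varphi|_U)\le A$.}

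Near a given compact subset of $U$ we have $r\circ\varphi_k>\e_k$ for large $k$, so $\varphi_k$ is conformal and harmonic for $g$ there. Its energy on small disks is uniformly small by Lemma \ref{holder}. By Lemma \ref{harm}, $\varphi_k\to\varphi$ smoothly on compact subsets of $U$. Thus $\varphi|_U$ is weakly conformal and harmonic, with area at most $A$. Being proper, it is nonconstant on each component of $U$, so it is an immersion off a discrete set.

Apply Lemma \ref{stable} to the stable surfaces $\varphi_k(D)\cap\{r>\e_k\}$. By uniform convergence, their limit in $M-\Gamma$ is $L$. So $L$ is a properly embedded minimal surface in $M-\Gamma$. In isothermal coordinates on $L$, the proper map $\varphi:U\to L$ is locally holomorphic or antiholomorphic, and hence it is a branched covering.

\medskip
In the next two steps, $\delta\in(0,1/2)$ is a regular value of $r\circ\varphi$ on $U$, and $Q=\{r\circ\varphi\ge\delta\}$. This is a compact subsurface of $U$ with smooth boundary. The degree of a circle in $\varphi^{-1}(N)$ means the degree of its image under $\varphi$.

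\step{2}{Some component $P_\delta$ of $Q$ has exactly one boundary circle of nonzero degree. That degree is $\pm1$, and $\varphi|_{P_\delta}$ satisfies the hypotheses of Lemma \ref{cap}.}

Let $c$ be a circle of $\partial Q$. By smooth convergence, for large $k$ the level set $\{r\circ\varphi_k=\delta\}$ contains a circle $c_k$ close to $c$, and $\varphi_k|_{c_k}$ is homotopic to $\varphi|_c$ in the collar. The loop $\varphi_k|_{c_k}$ is null-homotopic in $X$, because $c_k$ bounds a subdisk of $D$. By $(*)$ it is homotopic in the collar to some $\gamma^n$. It is also a simple closed curve on the torus $\{r=\delta\}$, so its class there is trivial or primitive. Hence $\varphi|_c$ is null-homotopic in $X$ and has degree $0$ or $\pm1$.

The circle $\partial D$ has degree $\pm1$. Among $\partial D$ and the circles of $\partial Q$, choose an innermost one of nonzero degree. Let $P_\delta$ be the closure of the component of $D-\partial Q$ that adjoins it from inside. All other boundary circles of $P_\delta$ have degree $0$. So $s\circ\varphi$ does not extend from $\partial P_\delta$ to a map $P_\delta\to S^1$, and therefore $\varphi(P_\delta)\not\subset N$. Since $r\circ\varphi-\delta$ has constant sign on $\inte P_\delta$, the sign is positive, and $P_\delta$ is a component of $Q$.

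\step{3}{$\varphi$ embeds $P_\delta$.}

Since $\delta$ is a regular value, $L$ is transverse to $\{r=\delta\}$. By Step 1, $P_\delta$ is a branched covering of a component of $L\cap\{r\ge\delta\}$, with no branching on the boundary. Let $c\subset\partial P_\delta$ be the circle of degree $\pm1$, and let $c'$ be the circle $\varphi(c)$. A circle covering $c'$ exactly $j$ times has degree $\pm j\deg c'$. Applied to $c$, this shows that $\deg c'=\pm1$ and that $c$ covers $c'$ once. It also shows that no circle of degree $0$ covers $c'$. Hence the covering has a single sheet and is a diffeomorphism.

\step{4}{The domains $P_\delta$ exhaust $U$, and $\Area(\varphi|_U)=A$.}

By Lemma \ref{cap} and Steps 1 and 2,
\[
\Area(\varphi|_U)\le A\le\Area(\varphi|_{P_\delta})+C\Area(\varphi|_U;\,r<2\delta).
\]
Let $\delta\to0$ through regular values. The last term tends to $0$, because $\varphi|_U$ has finite area. Therefore $\Area(\varphi|_U)=A$ and $\Area(\varphi|_{U-P_\delta})\to0$.

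Let $B\subset U$ be a closed round disk. By Step 1, $\varphi|_B$ has positive area, so $B$ meets $P_\delta$ for all small $\delta$. Also $B\subset Q$ for small $\delta$, and then $B\subset P_\delta$ since $B$ is connected.

\medskip
Thus any two points of $U$ lie in the interior of a common $P_\delta$. It follows that $U$ is connected and, by Step 3, that $\varphi|_U$ is an injective immersion. Being proper as a map to $M-\Gamma$, it is an embedding. Since $\Gamma$ has zero area, $\Sigma=L\cup\Gamma$ has area $A$.
\end{proof}

The approximating disks also give \cite[Corollary 3.3]{Co} for closed $M$.

\begin{cor}\label{smooth}
If $\Gamma$ is smooth, then for every $\eta>0$ it spans a smoothly embedded disk of area less than $A+\eta$ that is minimal outside a region of area less than $\eta$.
\end{cor}

\begin{proof}
Use a smooth tube. Along $T$ the kernel of $d\pi$ is spanned by $\partial_\theta$, which is not tangent to $u_\e(D)$ by transversality. So each $\varphi_k$ is a smooth embedding of $D$. Choose a compact domain $K\subset U$ with $\Area(\varphi|_K)>A-\eta/2$. For large $k$, the map $\varphi_k|_K$ is minimal with area greater than $A-\eta/2$, while $\Area(\varphi_k)<A+\eta/2$.
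\end{proof}

\section{Concluding Remarks}

Let $\lambda$ be the closure of $\Gamma\cap\varphi(\inte D)$, the {\em coincidence set}. The smoothness statement established in \cite{Co} concerns $D-\varphi^{-1}(\Gamma)$, as does Theorem \ref{main}. It extends to the boundary points outside $\lambda$. The idea of comparing two tangent sheets at a boundary point is borrowed from Hardt and Simon \cite{HaS}.

\begin{prop}\label{bdry}
If $\Gamma$ is smooth, then near each point $p\in\Gamma-\lambda$ the set $\Sigma$ is a smooth embedded surface with boundary. In particular, if $\lambda=\emptyset$, then $\Sigma$ is a smooth embedded minimal disk.
\end{prop}

\begin{proof}
The set $\varphi^{-1}(p)$ is a point or an arc of $\partial D$, and all interior points of $D$ near it belong to $U$. Take a conformal coordinate $z$, with values in the upper half-plane $H$, centered at a point of this set. Heinz and Hildebrandt \cite{HH} proved that a nonconstant conformal harmonic map of finite energy with continuous boundary values in a smooth curve is smooth up to the boundary and has an expansion
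\[
\varphi(z)=(z^m,0)+O(|z|^{m+1})\in\BC\times\BR,\qquad m\ge1,
\]
in suitable coordinates that are orthonormal at $p$. Hence $\varphi^{-1}(p)$ is a single point, and $m$ is odd by monotonicity. It remains to exclude $m\ge3$.

As $t\to0$, the maps $t^{-m}\varphi(tz)$ converge smoothly to $(z^m,0)$. If $m\ge3$, the sectors $0<\arg z<\pi/m$ and $2\pi/m<\arg z<3\pi/m$ therefore give two minimal graphs over a connected region of $H$ whose dilates exhaust $H$. The graphs are disjoint by Theorem \ref{main}, so we may take their difference $v$ to be positive. The expansion gives $v(iy)=O(y^{1+1/m})$.

After rescaling by $1/y$, the difference solves a linear elliptic equation that tends to Laplace's equation as $y\to0$. By the Harnack inequality, the functions $\zeta\mapsto v(y\zeta)/v(iy)$ subconverge, along any sequence $y\to0$, to a positive harmonic function $h$ on $H$ with $h(i)=1$. Every such function has $h(i/2)\ge1/2$. So $\liminf_{y\to0}v(iy/2)/v(iy)\ge1/2$, which is incompatible with $v(iy)=O(y^{1+1/m})$.
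\end{proof}

The proof of Lemma \ref{cap} does not use the injectivity of a competing disk. So $\Sigma$ also minimizes area among singular disks whose boundary parametrizes $\Gamma$ and whose interior avoids $\Gamma$.

Finally, we have treated closed manifolds only. The variant for homogeneously regular manifolds with sufficiently convex boundary \cite[Theorem 3.2]{Co} is not pursued here.

\end{document}
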